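# A short proof of subpolynomial treewidth for graphs excluding a biclique and a wall as induced minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Codsi, Fischer and Lokshtanov proved that $n$-vertex graphs of bounded clique number that exclude a biclique and a hexagonal grid as induced minors have treewidth $2^{O(\log^{1-\epsilon}n)}$. We give a short proof, in which one double count replaces the main part of their argument. In a supplement, not needed for that proof, we use the same count to improve the bound to $2^{O(\sqrt{\log n\log\log n})}$.

## 1. Introduction

Graphs are finite and simple, and logarithms are base 2. An *induced minor* is obtained by deleting vertices and contracting edges. Let $\mathcal C_t^*$ be the class of graphs that have no clique of size $t$ and contain neither $K_{t,t}$ nor the hexagonal grid $W_{t\times t}$ as an induced minor.

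**Theorem 1** (Chudnovsky, Codsi, Fischer and Lokshtanov [6, Theorem 1.2]). *For every $t\in\mathbb N$ there are $\epsilon\in(0,1]$ and $c\in\mathbb N$ such that every $n$-vertex graph $G\in\mathcal C_t^*$ satisfies $\operatorname{tw}(G)\le 2^{c\log^{1-\epsilon}n}$.*

**Previous work.** A polylogarithmic bound is conjectured [6, Conjecture 1.1], and layered wheels [11] give a logarithmic lower bound for large $t$. To my knowledge, [6] contains both the best known upper bound and the only known proof of Theorem 1. The extension to tree-independence number in [5] uses Theorem 1 as an ingredient.

The proof in [6] has two parts. The main part (Sections 2–7) treats graphs with tree decompositions whose bags are covered by few stars. It uses a probabilistic bipartite lemma, barriers, mineable pairs, a recursive construction of separators, and a slimness theorem that rests on two further structural papers. The second part (Section 8) reduces Theorem 1 to that case by induction over star forests.

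**What is new.** We replace the main part by a greedy colouring and a double count (Section 3). None of the machinery just listed is needed, and no result of [6] is used.

Given $k$ disjoint paths, let $X_m$ be the set of vertices whose closed neighbourhood meets more than $m$ of them. We show that
$$|X_{Mm}|\le (|X_m|+k)/m,$$
where $M$ does not depend on $m$. So raising the threshold by a factor $M$ shrinks the set by roughly a factor $m$, which can be much larger. After a few steps the set is small enough to delete from a grid.

The induction in Section 4 follows [6, Section 8], which builds on the contraction–uncontraction technique of [9, 1]. We observe that its star forests need not be induced, which removes the need for star colourings and bounded expansion.

**Sections 2–4 are the complete proof of Theorem 1.** The optional Section 5 proves the following new bound. It allows every $\epsilon<1/2$, whereas the $\epsilon$ of [6] tends to $0$ as $t$ grows.

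**Theorem 2.** *For every $t$ there is $c$ such that every graph in $\mathcal C_t^*$ with $n\ge4$ vertices has treewidth at most $2^{c\sqrt{\log n\log\log n}}$.*

Related counts appear elsewhere. A sparse induced minor formed by dominating vertices and connected sets is used in [6, Lemma 4.3]. Adjacencies between dominating vertices and disjoint paths are used in [7] to find clique minors.

## 2. Three standard tools

Write $\tau(G)=\operatorname{tw}(G)+1$. Paths need not be induced. Two disjoint vertex sets are *anticomplete* if no edge joins them.

We use three published theorems. For comparison, [6] uses quantitative strengthenings of the first and third, and the Chekuri–Chuzhoy treewidth sparsifier in place of the second.

**Fact A** (Kühn and Osthus [10]). *There is an integer $d=d(t)\ge1$ such that every graph with no $K_{t,t}$ induced minor and no clique of size $t+1$ has average degree at most $d$.*

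The theorem of [10] bounds the average degree of graphs with no $K_{s,s}$ subgraph and no induced subdivision of a fixed graph, here $K_{t,t}$. It applies because, by Ramsey's theorem, a large $K_{s,s}$ subgraph yields a clique of size $t+1$ or an induced $K_{t,t}$.

A *$k$-mesh* is a union of $k$ disjoint paths (*rows*) and $k$ disjoint paths (*columns*) such that every row meets every column. It has maximum degree at most 4.

**Fact B** (Chekuri and Chuzhoy [3]). *There is an integer $b\ge1$ such that, for all $k\ge2$, every graph $G$ with no $k$-mesh subgraph has $\tau(G)\le k^b$.*

This is the polynomial grid minor theorem. Indeed, the $2k\times2k$ grid contains a $k$-mesh of maximum degree 3 (a wall). A graph with this mesh as a minor contains a subdivision of it, which is again a $k$-mesh.

**Fact C** (Korhonen [9]). *Graphs of maximum degree at most $\Delta$ with no $W_{t\times t}$ induced minor have treewidth bounded in terms of $t$ and $\Delta$.*

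Recall also the Helly property: given pairwise intersecting connected subgraphs, every tree decomposition has a bag that meets them all. Applying it to all unions of a row and a column gives:

**(H)** *In a tree decomposition of a graph containing a $k$-mesh, some bag meets all rows or all columns. In particular, the graph has $\tau\ge k$.*

## 3. Graphs with dominated bags

Call $G$ *$r$-dominated* if every induced subgraph $H$ of $G$ has a tree decomposition in which each bag is covered by the closed neighbourhoods of at most $r$ vertices of $H$.

**Proposition 3.** *There is $C=C(t)\ge1$ such that, for all integers $n,r\ge2$, every $r$-dominated graph $G\in\mathcal C_t^*$ with at most $n$ vertices satisfies*
$$\log\tau(G)\le C\sqrt{\log n\,\log r}.$$

We begin with a version of the usual greedy colouring of chordal graphs.

**Lemma 4.** *Let $\mathcal A$ be a family of disjoint vertex sets in a graph $H$. Suppose that $H$ has a tree decomposition in which each bag meets at most $s$ members of $\mathcal A$. Call the components of the graphs $H[A]$, $A\in\mathcal A$, pieces. Then the pieces can be coloured with $s$ colours so that distinct pieces of the same colour are anticomplete.*

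*Proof.* Root the decomposition tree. For $A\in\mathcal A$, let $T_A$ be the forest induced by the nodes whose bags meet $A$. Consider the pairs $(A,S)$, where $S$ is a component of $T_A$. Each node belongs to the subtrees of at most $s$ pairs.

Order the pairs by nondecreasing depth of the top node of $S$. Every earlier subtree that meets $S$ contains the top node of $S$. So we can colour the pairs greedily with $s$ colours, giving different colours to pairs whose subtrees meet.

A piece of $A$ is connected, so the nodes whose bags meet it lie in one component $S$ of $T_A$. Give the piece the colour of $(A,S)$. Two adjacent pieces come from different members of $\mathcal A$ and meet a common bag, so their colours differ. ∎

Fix $k$ disjoint paths in $G$. A vertex $v$ *sees* a path if $N[v]$ meets it. Let $X_m$ be the set of vertices that see more than $m$ of the paths.

**Lemma 5.** *Let $G\in\mathcal C_t^*$ be $r$-dominated, and put $M=4dr$. For every integer $m\ge1$,*
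$$|X_{Mm}|\le\frac{|X_m|+k}{m}.\tag{1}$$

*Proof.* Put $X=X_m$ and $Y=X_{Mm}\subseteq X$. The graph $G-X$ has a tree decomposition in which each bag is dominated by at most $r$ vertices outside $X$. Each bag therefore meets at most $rm$ of the paths. Apply Lemma 4 to the sets $V(P)\setminus X$, where $P$ ranges over the paths. There are at most $|X|+k$ pieces, and they are split into $rm$ colour classes.

Let $\mathcal Q$ be a colour class. Contract its pieces and delete all other vertices outside $Y$. In this induced minor the contracted vertices are pairwise nonadjacent, so there is no clique of size $t+1$. By Fact A, at most $d(|\mathcal Q|+|Y|)$ pairs $(y,Q)\in Y\times\mathcal Q$ are adjacent. Summing over the colours, the number of adjacent pairs consisting of a vertex of $Y$ and a piece is at most
$$d(|X|+k)+drm|Y|.$$

If $y\in Y$ sees $P$, then $y$ is adjacent to a piece of $P$, or $N[y]\cap X$ contains a vertex of $P$. Since $Y\subseteq X$, Fact A applied to $G[X]$ gives
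$$\sum_{y\in Y}|N[y]\cap X|\le(d+1)|X|\le2d|X|.$$
Counting the pairs $(y,P)$ such that $y\in Y$ sees $P$, we obtain
$$4drm|Y|\le 3d(|X|+k)+drm|Y|.$$
Thus $rm|Y|\le|X|+k$, which implies (1). ∎

*Proof of Proposition 3.* We may assume $r\le n$, since otherwise $\tau(G)\le n$ suffices. Put
$$M=4dr\ge8,\qquad \ell=\Big\lceil\sqrt{\log n/\log M}\,\Big\rceil,\qquad K=M^{2\ell}.$$
Given any $k$ disjoint paths, apply (1) with $m=M^\ell,M^{\ell+1},\dots,M^{2\ell-1}$ in turn. Each of these $\ell$ values is at least $M^\ell$, and $|X_{M^\ell}|\le n$. Hence
$$|X_K|\le\frac{n}{M^{\ell^2}}+\frac{k}{M^\ell-1}\le1+\frac k7.\tag{2}$$

Now let $k=2rK$ and suppose that $G$ contains a $k$-mesh. Let $Z$ be the set of vertices that see more than $K$ rows or more than $K$ columns. Applying (2) to the rows and to the columns gives
$$|Z|\le2+2k/7<k/2.$$
So more than $rK$ rows and more than $rK$ columns avoid $Z$, and they contain an $(rK+1)$-mesh in $G-Z$.

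But $G-Z$ has a tree decomposition in which each bag is dominated by at most $r$ vertices outside $Z$. Each bag meets at most $rK$ rows and at most $rK$ columns, contrary to (H).

So $G$ has no $k$-mesh. Since $k\le M^{2\ell+1}$, Fact B gives
$$\log\tau(G)\le b\big(2\sqrt{\log n\log M}+3\log M\big)\le5b\log(8d)\sqrt{\log n\log r}.$$
The last step uses $\log M\le\log(8d)\log r$ and $r\le n$. ∎

## 4. Proof of Theorem 1

Let $G\in\mathcal C_t^*$ have $n\ge2$ vertices; smaller graphs are trivial.

By Fact A, we can order $V(G)$ so that each vertex has at most $d$ later neighbours. Direct all edges forward, and give the out-edges of each vertex distinct labels from $\{1,\dots,d\}$. Each label class is a forest directed towards its roots. Split its edges according to the parity of the depth of their heads. This partitions $E(G)$ into $q=2d$ spanning star forests $F_1,\dots,F_q$, with edges directed from leaves to centres. A single vertex counts as a star and is its own centre.

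For $0\le i\le q$, let $\mathcal H_i$ be the set of induced subgraphs of $G$ in which, for every $j>i$, each vertex is incident with at most four edges of $F_j$. Let $w_i\ge2$ be the least integer such that $\tau(H)\le w_i$ for all $H\in\mathcal H_i$.

We have $G\in\mathcal H_q$. Graphs in $\mathcal H_0$ have maximum degree at most $4q$, so Fact C bounds $w_0$ in terms of $t$ alone.

**Claim.** *For $1\le i\le q$, every $H\in\mathcal H_i$ is $(w_{i-1}+1)^b$-dominated.*

*Proof.* Since $\mathcal H_i$ is closed under induced subgraphs, it suffices to find a suitable tree decomposition of $H$ itself. The components of $F_i[V(H)]$ are stars that partition $V(H)$. Contract each of them in $H$ to obtain $H'$, and put $k=w_{i-1}+1$.

Suppose that $H'$ contains a $k$-mesh $R$. For each vertex of $R$, keep the centre of its star. For each edge of $R$, keep both ends of one corresponding edge of $H$. Let $H''$ be the subgraph of $H$ induced by the kept vertices.

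From each star we have kept either nothing, or the centre and at most four leaves. Hence $H''\in\mathcal H_{i-1}$, and $R$ is a minor of $H''$. By (H), $\tau(H'')\ge\tau(R)\ge k>w_{i-1}$, a contradiction.

So by Fact B, $H'$ has a tree decomposition with bags of size at most $k^b$. Replacing each vertex by its star gives a tree decomposition of $H$ in which each bag is dominated by at most $k^b$ centres. ∎

Put $a=2bC^2$. Since $(w_{i-1}+1)^b\le w_{i-1}^{2b}$, the Claim and Proposition 3 give
$$\log w_i\le\sqrt{a\log n\cdot\log w_{i-1}}\qquad(1\le i\le q).$$
By induction, with $\epsilon=2^{-q}$,
$$\log\tau(G)\le\log w_q\le(a\log n)^{1-\epsilon}(\log w_0)^{\epsilon}.$$
As $a$, $q$ and the bound on $w_0$ depend only on $t$, this proves Theorem 1. ∎

## 5. Supplement: proof of Theorem 2

Nothing above depends on this section. We avoid the induction of Section 4 by running the double count once, with a wider notion of seeing. Implicit constants depend only on $t$. We use three further results, from papers also used in [6].

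- **(a)** Graphs with no induced subdivision of $K_{t,t}$ have chromatic number bounded by a polynomial in their clique number [2].
- **(b)** Graphs with no $K_{s,s}$ subgraph and no induced subdivision of a fixed graph have bounded expansion [8]. In particular, for the graphs of Fact A, every minor with branch sets of radius at most $q$ has average degree $O(1)$.
- **(c)** Graphs in $\mathcal C_t^*$ of maximum degree at most $\Delta$, where $\Delta\ge2$, have treewidth $\Delta^{O(1)}$ [1].

The idea of sampling paths to reach polylogarithmic degree and then applying (c) appears in [4].

Let $G\in\mathcal C_t^*$ have $n\ge4$ vertices, with the orientation and the forests $F_1,\dots,F_q$ of Section 4. **From now on, $v$ *sees* a set $B$ if $G$ has a directed path of length at most $q$, possibly $0$, from $B$ to $v$.** Each vertex is seen by at most $(d+1)^q$ vertices.

**Lemma 6.** *Suppose that $w$ connected sets pairwise intersect or are adjacent, and that each vertex of their union sees at most $D$ of them, where $D\ge2$. Then $w\le D^{O(1)}$.*

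*Proof.* We may assume $g=\lfloor\sqrt w\rfloor\ge2$. Index $g^2$ of the sets as $B_u$ by the vertices $u$ of the $g\times g$ grid, and pick $x_u\in B_u$. For each grid edge $e=uv$, choose an $x_u$–$x_v$ path $P_e^0$ in $B_u\cup B_v$.

We shortcut these paths in $q$ rounds, writing $U_i=\bigcup_eV(P_e^i)$. In round $i$, a vertex of $U_{i-1}$ is *available for $e$* if it lies on $P_e^{i-1}$ or is the head of an $F_i$-edge with tail on $P_e^{i-1}$. Let $P_e^i$ be a shortest $x_u$–$x_v$ path in the subgraph induced by the available vertices.

Then $U_i\subseteq U_{i-1}$. By induction, each vertex available for $e$ in round $i$ is reached from $B_u\cup B_v$ by a directed path of length at most $i$. So in each round, a vertex is available for at most $4D$ grid edges.

Let $z\in U_i$ be the centre of a star of $F_i$ that has a leaf on $P_e^i$. This leaf is not the head of an $F_i$-edge, so it lies on $P_e^{i-1}$. Thus $z$ was available for $e$, and so it has at most three neighbours on the shortest path $P_e^i$. It follows that $z$ has at most $12D$ leaves in $U_i$. Hence $G[U_q]$ has maximum degree at most $12qD$.

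For $1\le j\le g$, take the union of the paths $P_e^q$ over the edges $e$ in row $j$ or column $j$ of the grid. These $g$ connected subgraphs pairwise intersect, and each vertex lies in at most $4D$ of them. The Helly property and (c) give $g/(4D)\le\tau(G[U_q])\le D^{O(1)}$. ∎

**Lemma 7.** *There is an integer $\beta=\beta(t)\ge(d+1)^q$ with the following property. If $\mathcal Q$ is a family of pairwise anticomplete connected sets, all disjoint from a set $Y$, then at most $\beta(|\mathcal Q|+|Y|)$ pairs $(y,Q)\in Y\times\mathcal Q$ are such that $y$ sees $Q$.*

*Proof.* For each such pair, fix a shortest directed path from $Q$ to $y$. Independently, keep each member of $\mathcal Q$ with probability $1/2$, and let each vertex choose uniformly among its out-neighbours and the option "stop". The pair *succeeds* if:

- $Q$ is kept, and no other kept set meets the path;
- each interior vertex of the path chooses its successor;
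- $y$ chooses to stop.

This has probability at least $(2d+2)^{-q}$.

For each $y$ in a successful pair, let $T_y$ be the union of its successful paths, with their first vertices removed. These sets have radius at most $q$ and avoid the kept sets. They are disjoint, because following the choices from any vertex of $T_y$ ends at $y$.

Contracting the kept sets gives a graph satisfying the hypotheses of Fact A. In it, the contracted vertices and the sets $T_y$ are the branch sets of a minor with an edge for each successful pair. By (b), only $O(|\mathcal Q|+|Y|)$ pairs succeed. Taking expectations proves the lemma. ∎

*Proof of Theorem 2.* Fix $k$ disjoint paths, and define $X_m$ using the new notion of seeing. We first prove (1) with $M=(\log n)^{O(1)}$. We may assume $m\le n$, since otherwise $X_m$ is empty. Put $X=X_m$. As before, the pieces are the components of the graphs $G[V(P)\setminus X]$, and there are at most $|X|+k$ of them.

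Assign the paths independently and uniformly to $2m$ groups, and put $D=\lceil3\log n\rceil$. A given vertex outside $X$ sees $D$ paths of a common group with probability at most
$$\binom mD(2m)^{1-D}\le2m\cdot2^{-D}<1/n.$$
Fix an assignment in which this happens for no vertex outside $X$.

Within a group, pairwise adjacent pieces come from distinct paths, so Lemma 6 bounds their number by $D^{O(1)}$. Apply (a) to the induced minor whose vertices are the pieces of the group. It splits them into $r$ classes of pairwise anticomplete pieces, where $r=(\log n)^{O(1)}$ depends only on $t$ and $n$. In total there are $2rm$ classes.

Put $M=4\beta r\ge 8$ and $Y=X_{Mm}\subseteq X$. A vertex that sees a path sees one of its pieces or one of its vertices in $X$. Applying Lemma 7 to each class, we get
$$4\beta rm|Y|\le\beta\big(|X|+k+2rm|Y|\big)+(d+1)^q|X|,$$
and (1) follows. The same iteration as before gives (2), now with
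$$\log K=2\ell\log M=O\big(\sqrt{\log n\log\log n}\big).$$

Finally, suppose that $G$ contains a $k$-mesh with $k\ge10$. Let $Z$ be the set of vertices that see more than $K$ rows or more than $K$ columns. By (2), more than $k/2$ rows and more than $k/2$ columns avoid $Z$. Pairing these rows with these columns gives more than $k/2$ pairwise intersecting connected sets, and each vertex of their union sees at most $2K$ of them. Lemma 6 gives $k\le K^{O(1)}$. By Fact B, $\tau(G)\le K^{O(1)}$, as required. ∎

## References

1. É. Bonnet, J. Hodor, T. Korhonen and T. Masařík, *Treewidth is polynomial in maximum degree on weakly sparse graphs excluding a planar induced minor*, arXiv:2312.07962.
2. R. Bourneuf, M. Bucić, L. Cook and J. Davies, *On polynomial degree-boundedness*, Advances in Combinatorics (2024).
3. C. Chekuri and J. Chuzhoy, *Polynomial bounds for the grid-minor theorem*, J. ACM 63 (2016), Article 40.
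4. M. Chudnovsky, J. Codsi, Ajaykrishnan E S and D. Lokshtanov, *Induced minors and coarse tree decompositions*, arXiv:2603.11379.
5. M. Chudnovsky, J. Codsi, Ajaykrishnan E S and D. Lokshtanov, *Tree independence IX. A trichotomy for excluded induced minors*, arXiv:2607.12090.
6. M. Chudnovsky, J. Codsi, D. Fischer and D. Lokshtanov, *Induced minors and subpolynomial treewidth*, arXiv:2512.18835.
7. C. Dallard, J. P. Gollin and A. Munaro, *Treewidth versus Hadwiger number: Graph classes with dominated balanced separators are quasi-linearly treewidth-Hadwiger bounded*, arXiv:2611.14070.
8. Z. Dvořák, *Induced subdivisions and bounded expansion*, European J. Combin. 69 (2018), 143–148.
9. T. Korhonen, *Grid induced minor theorem for graphs of small degree*, J. Combin. Theory Ser. B 160 (2023), 206–214.
10. D. Kühn and D. Osthus, *Induced subdivisions in $K_{s,s}$-free graphs of large average degree*, Combinatorica 24 (2004), 287–304.
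11. N. L. D. Sintiari and N. Trotignon, *(Theta, triangle)-free and (even hole, $K_4$)-free graphs. Part 1: Layered wheels*, J. Graph Theory 97 (2021), 475–509.
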